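# The anchored isoperimetric profile of percolation is Hölder through the critical point, and Lipschitz up to $p=1$ exactly when $d\ge3$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider bond percolation on $\mathbb Z^d$, $d\ge2$, with critical point $p_c$ and percolation probability $\theta_p$. For $p>p_c$, condition on the origin lying in the infinite cluster. Let $\varphi_n(p)$ be the minimum of $|\partial^oU|/|U|$ over connected subgraphs $U\ni0$ of this cluster with $|U|\le n^d$, where $\partial^oU$ is the open edge boundary.

Let $\beta_p$ be the flow constant, defined in Section 2. Its Wulff crystal is
$$K_p=\{x\in\mathbb R^d:\ x\cdot v\le\beta_p(v)\text{ for all }v\}.$$
Dembin [D1] proved that $n\varphi_n(p)$ converges almost surely to the $\beta_p$-surface energy of the dilate of $K_p$ with volume $1/\theta_p$. This limit equals
$$\Phi(p)=d\,|K_p|^{1/d}\,\theta_p^{-(1-1/d)}.\tag{1}$$
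We set $\Phi=0$ on $[0,p_c]$.

### Previous results

* Dembin [D2] proved that $\Phi$, $\beta_p$ and $K_p$ are Lipschitz on every compact interval $[p_0,p_1]\subset(p_c,1)$. She remarked that the restriction $p_1<1$ is "likely irrelevant" for $\Phi$. Continuity in the plane is due to [GMPT].
* Lipschitz continuity on $[p_0,1]$ is known for a different quantity, the time constant of the chemical distance [CD2, CNN].
* In the plane, $\beta_p$ is a first-passage time constant by duality. Basdevant, Gouéré and Théret [BGT] found its first-order behaviour as $p\uparrow1$ in each fixed direction. Their result shows that $\beta_p$ is not Lipschitz at $1$ when $d=2$.
* Zhang [Z1] proved that $\beta_p$ vanishes exactly when $p\le p_c$, and Rossignol and Théret [RT2] proved that it is continuous in $p$. Cerf and Dembin [CD1] deduced that the unconditioned limiting profile tends to $0$ in law as $p\downarrow p_c$. These results give no rate.
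* Power-law upper bounds on $\beta_p$ at $p_c$ follow from those on $\theta_p$, which are known for $d=2$ and $d\ge11$. To my knowledge none was known for $3\le d\le10$. The recent proof that $\theta_{p_c}=0$ (see [Go]) does not provide a power law, and it is not used here.

### New results

We treat both ends of the supercritical interval. Constants $c,C>0$, and those implicit in $\asymp$, depend only on $d$ unless indicated. Put $m=100d^4$.

**Theorem 1.**

1. If $d\ge3$, then $\Phi^m$ is Lipschitz on the whole interval $[0,1]$. In particular, $\Phi$ is Lipschitz on $[p_0,1]$ for every $p_0>p_c$.
2. If $d=2$, then for $0\le p<q\le1$,
$$|\Phi(q)^m-\Phi(p)^m|\le C(q-p)\log\frac e{q-p}.$$
The logarithm is necessary: $\Phi(1)-\Phi(1-\varepsilon)\asymp\varepsilon\log(1/\varepsilon)$ as $\varepsilon\downarrow0$. So $\Phi$ is not Lipschitz at $1$.
3. For every $d\ge2$, $\Phi$ is Hölder continuous on $[0,1]$, and $\Phi(p)\le C(p-p_c)^{1/m}$ for $p>p_c$.

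Thus the extension expected in [D2] is true for $d\ge3$ and false for $d=2$.

**Theorem 2.** Let $d\ge2$, and let $d_{\mathcal H}$ be the Euclidean Hausdorff distance.

1. For all $p,q\in[0,1]$, $d_{\mathcal H}(K_p,K_q)\le C|q-p|^{1/m}$. In particular, $\beta_p(e_1)\le C(p-p_c)^{1/m}$ for $p>p_c$.
2. For $p_0>p_c$ and $p,q\in[p_0,1]$, $d_{\mathcal H}(K_p,K_q)\le C(d,p_0)|q-p|^{1-1/d}$.
3. The exponent $1-1/d$ is optimal. Uniformly in $v\in\mathbb R^d$ and $0<\varepsilon\le\varepsilon_0(d)$,
$$\|v\|_1-\beta_{1-\varepsilon}(v)\ \asymp\ G_\varepsilon(v):=\varepsilon\|v\|_1+\varepsilon^{1-1/d}|v_1\cdots v_d|^{1/d}.\tag{2}$$

The moduli at $p=1$ are sharp. The value of $m$ is not optimised, and I do not prove that $\Phi$ itself is Lipschitz at $p_c$.

Section 3 treats $p$ near $1$. Near $p_c$, the main step is to prove local uniqueness of large clusters, without sprinkling, at a scale polynomial in $1/\beta_p(e_1)$. This is done in Sections 4 and 5. It bounds the derivative of $\beta_p$ by a negative power of $\beta_p$, and that inequality can be integrated down to $p_c$.

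## 2. Cuts

Lattice distances and diameters use the sup norm. Let $\Lambda_r(x)$ and $\Sigma_r(x)$ be the lattice ball and sphere of radius $r$ about $x$; we omit $x$ when $x=0$. The edge boundary of $A\subset\mathbb Z^d$ is $\partial A$. We use the FKG and BK inequalities and the bound $p_c\ge1/(2d)$; see [Gr].

Fix a Euclidean unit vector $v$ and a closed cube $Q$ of side $2$, centred at $0$, with a face normal to $v$. Put
$$Q_n=nQ\cap\mathbb Z^d,\qquad H=\{x\in\mathbb Z^d:x\cdot v\le0\},\qquad a_n=(2n)^{d-1}.$$
Let $E_n$ be the set of edges with an endpoint in $Q_n$. A set $A\subset\mathbb Z^d$ is *admissible* if it agrees with $H$ outside $Q_n$. Its *cut* is $\Gamma(A)=\partial A\cap E_n$. Let $T_n$ be the least number of open edges in a cut, and call a cut *minimising* if it attains $T_n$. Then
$$\beta_p(v)=\lim_{n\to\infty}\mathbb E_pT_n/a_n .$$

The usual definition [RT1, D2] uses the minimal capacity $\tau_n$ of an edge set separating the two half-boundaries of $Q_n$. The limits agree because
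$$\tau_{n+2}-O(n^{d-2})\le T_n\le\tau_n+O(n^{d-2}).$$
For the first inequality, restrict $\partial A$ to $Q_{n+2}$. For the second, let $A\cap Q_n$ consist of the vertices reachable from the lower half-boundary without using the separating set. Throughout, $O(\cdot)$ and $o(\cdot)$ terms as $n\to\infty$ may depend on $p$ and $v$.

The homogeneous extension of $\beta_p$ is convex, invariant under lattice symmetries, and nondecreasing in $p$. Write
$$b=b_p=\beta_p(e_1)\le1.$$
Convexity and symmetry give
$$b\|v\|_\infty\le\beta_p(v)\le b\|v\|_1,\qquad |K_p|^{1/d}\asymp b.\tag{3}$$
By [Z1, RT2], $b_p$ is continuous on $[0,1]$ and is positive exactly when $p>p_c$. Since $\beta_p$ is the support function of $K_p$,
$$d_{\mathcal H}(K_p,K_q)=\sup_{\|v\|_2=1}|\beta_p(v)-\beta_q(v)|.\tag{4}$$

Let $N_n$ be the least number of closed edges in a minimising cut, and put $\nu_p(v)=\limsup_n\mathbb E_pN_n/a_n$. For $p<q$, open each $p$-closed edge independently with probability $(q-p)/(1-p)$ and keep the same cut. As in [D2], this gives
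$$0\le\beta_q(v)-\beta_p(v)\le\frac{q-p}{1-p}\,\nu_p(v).\tag{5}$$

Call two edges adjacent if they lie on a common unit square. Let $R_n$ be the set of endpoints of edges of $E_n$ adjacent to $\partial H\setminus E_n$. Then $|R_n|=O(n^{d-2})$. A cut is *rooted* if each of its components has an endpoint in $R_n$.

**Lemma 3.** Every cut contains a rooted cut.

*Proof.* Suppose a component $\Delta$ of $\Gamma(A)$ has no endpoint in $R_n$. Then $\Delta$ is a component of $\partial A$. Each unit square contains an even number of edges of $\partial A$, all in one component. Thus $\Delta$ meets every unit square, and hence every cycle, in an even number of edges. Therefore $\Delta=\partial D$ for some $D\subset\mathbb Z^d$.

Replacing $D$ by its complement if necessary, we may assume that $D$ is finite. By convexity, every vertex outside $Q_n$ starts a coordinate ray avoiding $Q_n$, so $D\subset Q_n$. Hence $A\triangle D$ is admissible, with cut $\Gamma(A)\setminus\Delta$. Repeat until the cut is rooted. ∎

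We will partition $\mathbb Z^d$ into a grid of congruent rectangular *tiles*, indexed by $\mathbb Z^d$. Two tiles are adjacent if their indices are at distance $1$. The *trace* of a cut is the family of tiles containing endpoints of its edges. Put $\kappa=2^{3^d+1}$.

**Lemma 4.** Suppose each fixed family of $M$ tiles is declared exceptional with probability at most $(2\kappa)^{-M}$. Then, with probability $1-o(n^{-d})$, no rooted cut has an exceptional trace of size at least $n^{d-3/2}$.

*Proof.* Every component of the trace of a rooted cut meets $R_n$. Exploring from the tiles that meet $R_n$ identifies a trace of size $M$ with at most $|R_n|+3^dM$ yes/no queries. For large $n$ and $M\ge n^{d-3/2}$, there are therefore at most $\kappa^M$ such traces. A union bound finishes the proof. ∎

## 3. The endpoint $p=1$

In this section $p=1-\varepsilon$, where $0<\varepsilon\le\varepsilon_0$ and $\varepsilon_0=\varepsilon_0(d)<1-p_c$ is sufficiently small.

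**Proposition 5.** Estimate (2) holds. Moreover, for $p<q\le1$,
$$\beta_q(v)-\beta_p(v)\le C\,\frac{q-p}{\varepsilon}\,G_\varepsilon(v).\tag{6}$$

*Proof.* By symmetry, homogeneity and continuity in $v$, we may assume that $\|v\|_2=1$ and that all $v_i>0$.

**Backward edges.** An edge $\{x,x+e_i\}\in\partial A$ is *backward* if $x\notin A$. Suppose $\Gamma(A)$ has $n_i$ edges in direction $i$, of which $r_i$ are backward. The cut $\Gamma(H)$ has no backward edges, and has $h_i=v_ia_n+O(n^{d-2})$ edges in direction $i$. Counting along coordinate lines gives
$$n_i=h_i+2r_i.$$

Write $h=\sum h_i$ and $r=\sum r_i$. Take $\Gamma(A)$ rooted and minimising, and let $N$ be its number of closed edges. Since $T_n=h+2r-N\le h$,
$$2r\le N,\qquad h-T_n\le N.\tag{7}$$

**Tiles adapted to $v$.** Let $\eta=\eta(d)\in(0,1)$ be a small constant fixed below, and require $\varepsilon_0<\eta$. Choose $t>0$ such that $\prod_i\max(1,t/v_i)=\eta/\varepsilon$. Use tiles with sides $\ell_i=\lfloor\max(1,t/v_i)\rfloor$. Their volume $V$ satisfies
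$$2^{-d}\eta/\varepsilon\le V\le\eta/\varepsilon.$$
Also $\ell_iv_i\le v_i+t$ and $t^d\le\varepsilon^{-1}\prod v_i$. Therefore
$$s:=V^{-1}\sum_i\ell_iv_i\le d2^d\eta^{-1}G_\varepsilon(v).\tag{8}$$

We claim that the size $M$ of the trace of $\Gamma(A)$ satisfies
$$M\le5^d(3r+sa_n)+O(n^{d-2}).\tag{9}$$
Let $B$ be a tile of the trace, and let $B^+$ be the union of the tiles at index distance at most $2$ from $B$. Put $\boldsymbol\ell=(\ell_1,\dots,\ell_d)$.

Suppose $B^+$ contains no backward edge. Then $A\cap B^+$ is downward closed in $B^+$ for the coordinatewise order. Both $A$ and its complement meet the union of $B$ and its adjacent tiles. Hence $B-2\boldsymbol\ell$ lies in $A$, and $B+2\boldsymbol\ell$ is disjoint from $A$.

Join each $z\in B-2\boldsymbol\ell$ to $z+4\boldsymbol\ell$ by moving first in direction $1$, then in direction $2$, and so on. Each of these $V$ paths crosses $\partial A$. An edge in direction $i$ lies on at most $\ell_i$ of them. Give such an edge weight $\ell_i/V$. Then the edges of $\partial A$ in $B^+$ have total weight at least $1$.

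Now sum over $B$. Each edge lies in at most $5^d$ sets $B^+$, and only $O(n^{d-2})$ edges of $\partial A\setminus E_n$ occur. Thus
$$M\le5^d\Big(r+\sum_i\ell_in_i/V\Big)+O(n^{d-2}).$$
This gives (9), because $n_i=h_i+2r_i$ and $\ell_i\le V$.

**Upper bounds.** Put $\delta=5^{-d}/3$. The number of closed edges inside a fixed union of $M$ tiles is binomial with mean at most $d\eta M$. It exceeds $\delta M$ with probability at most $(ed\eta/\delta)^{\delta M}$. Choose $\eta$ so that this is at most $(2\kappa)^{-M}$.

By Lemma 4, (9) and (7), with probability $1-o(n^{-d})$,
$$N\le\delta M+dVn^{d-3/2}\le\tfrac12N+\tfrac13sa_n+o(a_n).$$
Since $N\le Cn^d$ always, $\limsup\mathbb EN/a_n\le s\le CG_\varepsilon(v)$. Together with (5) and (7), this proves (6) and the upper bound in (2).

**Lower bound.** The cut $\Gamma(H)$ gives $\beta_p(v)\le(1-\varepsilon)\|v\|_1$. Put $w=(\varepsilon^{-1}\prod v_i)^{1/d}$, so that $G_\varepsilon(v)=\varepsilon\|v\|_1+\varepsilon w$. Assume $v_1=\max v_i$. If $w\le v_1$ we are done, so suppose $w>v_1$.

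Let $Z$ be the set of lattice points $x$ such that $0<x\cdot v\le w$ and $\{y\in\mathbb Z^d:y\le x\}\setminus H\subset Q_n$. Counting along lines in direction $1$ gives $|Z|\ge wa_n/2-O(n^{d-2})$. Mark $x\in Z$ if $\{x,x+e_1\}$ is closed, and put
$$A'=H\cup\{y\in\mathbb Z^d:y\le x\text{ for some marked }x\}.$$
This set is admissible and downward closed, so $|\Gamma(A')|=h$.

If $x$ is marked and no other point $x'\ge x$ of $Z$ is marked, then $\{x,x+e_1\}$ is a closed edge of $\Gamma(A')$. There are at most $\prod(1+w/v_i)\le2^d/\varepsilon$ such points $x'$. This event therefore has probability at least $\varepsilon(1-\varepsilon)^{2^d/\varepsilon}\ge c\varepsilon$. Hence $\|v\|_1-\beta_p(v)\ge c\varepsilon w$. ∎

The profile is more regular than $\beta_p$ because the second term of $G_\varepsilon$ removes little volume from the crystal. Put $\lambda(\varepsilon)=1$ if $d\ge3$, and $\lambda(\varepsilon)=\log(1/\varepsilon)$ if $d=2$.

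**Proposition 6.** For $p=1-\varepsilon<q\le1$,
$$|\Phi(q)-\Phi(p)|\le C(q-p)\lambda(\varepsilon),\qquad\Phi(1)-\Phi(p)\asymp\varepsilon\lambda(\varepsilon).$$

*Proof.* We first show that
$$2^d-|K_p|\asymp\varepsilon\lambda(\varepsilon).\tag{10}$$
Let $C_1$ be the upper constant in (2). Suppose the numbers $u_i=1-C_1\varepsilon-|x_i|$ are nonnegative and satisfy $\prod u_i\ge C_1^d\varepsilon^{d-1}$. The arithmetic–geometric mean inequality gives, for every $v$,
$$x\cdot v\le\|v\|_1-C_1G_\varepsilon(v)\le\beta_p(v).$$
So $x\in K_p$. For $0<t<1$, the set $\{u\in[0,1]^d:\prod u_i<t\}$ has volume $t\sum_{k=0}^{d-1}\log^k(1/t)/k!$. Consequently
$$2^d-|K_p|\le C\varepsilon+C\varepsilon^{d-1}\log^{d-1}(1/\varepsilon)\le C\varepsilon\lambda(\varepsilon).$$

For $d\ge3$, the lower bound in (10) follows from $K_p\subset[-p,p]^d$. For $d=2$, let $x\in K_p\cap[0,1)^2$ and take $v_i=1/(1-x_i)$. By (2),
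$$2=\|v\|_1-x\cdot v\ge c\sqrt{\varepsilon v_1v_2}.$$
Thus $(1-x_1)(1-x_2)\ge c\varepsilon$, which excludes an area of at least $c\varepsilon\log(1/\varepsilon)$. This proves (10).

Write $\rho_p=|K_p|^{1/d}$. For a norm $\tau$, let $I(\tau)$ be the integral of $\tau(\text{unit normal})$ over the boundary of $K_p$. Wulff's inequality (Minkowski's first inequality) and its equality case give
$$I(\beta_q)\ge d\rho_q\rho_p^{d-1},\qquad I(\beta_p)=d\rho_p^d.$$
Also $I(\|\cdot\|_1)$ is twice the sum of the volumes of the $d$ coordinate projections of $K_p$, so it is at most $d2^d$.

By (2) and (6), $\beta_q-\beta_p\le C(q-p)\varepsilon^{-1}(\|\cdot\|_1-\beta_p)$. Integrating over the boundary of $K_p$ yields
$$0\le\rho_p^{d-1}(\rho_q-\rho_p)\le C\,\frac{q-p}{\varepsilon}\,(2^d-|K_p|)\le C(q-p)\lambda(\varepsilon).\tag{11}$$

Finally, use the monotone coupling. If the cluster of $0$ is finite at $p$ and infinite at $q$, some minimal edge set separating $0$ from infinity is $p$-closed and contains a $q$-open edge. By the usual Peierls count there are at most $C^k$ such sets of size $k$, and necessarily $k\ge2d$. Hence
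$$\theta_q-\theta_p\le(q-p)\sum_{k\ge2d}kC^k\varepsilon^{k-1}\le C\varepsilon^{2d-1}(q-p).$$
In particular $1-\theta_p\le C\varepsilon^{2d}$. Both assertions now follow from (1), (10) and (11). ∎

## 4. The flow out of an arbitrary finite set

In Sections 4–6 we assume $p>p_c$. All constants are uniform in $p$.

For $S\subset\Lambda_{R-1}$, let $F_R(S)$ be the maximal number of edge-disjoint open paths from $S$ to $\Sigma_R$.

**Proposition 7.** For every nonempty $S\subset\Lambda_{R-1}$,
$$\mathbb E_pF_R(S)\ge c_0\,b\,|S|^{1-1/d},\qquad c_0=c_0(d)>0.$$

No regularity of $S$ is assumed, which will allow us to take $S$ to be a cluster. We use the Plünnecke–Ruzsa inequality for different summands [GMR, Theorem 1.2]. For nonempty finite subsets $S,B_1,\dots,B_d$ of an abelian group, it provides a nonempty $X\subset S$ with
$$|X+B_1+\dots+B_d|\le|X|\prod_i\frac{|S+B_i|}{|S|}.$$
In particular,
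$$|B_1+\dots+B_d|\le|S|^{1-d}\prod_i|S+B_i|.\tag{12}$$

Let $\mathcal G$ be the group of signed permutations of the coordinates.

**Lemma 8.** Let $\gamma$ be a lattice path whose endpoints have first coordinates differing by $n\ge1$. For every nonempty finite $S\subset\mathbb Z^d$,
$$\max_{g\in\mathcal G}|\gamma+gS|\ge\frac nd\,|S|^{1-1/d}.$$

*Proof.* Call the maximum $\mu$. Translate $\gamma$ so that it runs from $0$ to the hyperplane $x_1=n$. Concatenate it with its mirror image in that hyperplane to obtain a path $\gamma_1$ from $0$ to $2ne_1$. Permuting coordinates gives paths $\gamma_i$ from $0$ to $2ne_i$, each satisfying $|S+\gamma_i|\le2\mu$.

Parametrise the corresponding polygonal curves by $f_i:[0,1]\to\mathbb R^d$. The map $f(t)=\sum_if_i(t_i)$ induces a map of tori $\mathbb R^d/\mathbb Z^d\to\mathbb R^d/2n\mathbb Z^d$. This map is linearly homotopic to $t\mapsto2nt$, so it has degree one and is onto. Hence $f([0,1]^d)$ has volume at least $(2n)^d$.

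This image is covered by the cubes of side $d$ centred at the points of $\gamma_1+\dots+\gamma_d$. By (12),
$$(2n/d)^d\le|\gamma_1+\dots+\gamma_d|\le|S|^{1-d}(2\mu)^d.\qquad∎$$

A related topological argument for sums of paths was used by van den Berg and Don [BD].

*Proof of Proposition 7.* Put $n=2R+1$. For $N>n$, let $D=\{x\in\Lambda_N:0\le x_1\le n\}$. Let $\mathcal P$ be a largest family of edge-disjoint open paths in $D$ from $\{x_1=0\}$ to $\{x_1=n\}$.

By Menger's theorem, some $A'\subset D$ contains the first face, avoids the second, and has $|\mathcal P|$ open boundary edges inside $D$. For $v=e_1$ and $Q_N=\Lambda_N$, the set $H\cup A'$ is admissible. Thus $T_N\le|\mathcal P|+CnN^{d-2}$, and
$$\liminf_{N\to\infty}\mathbb E|\mathcal P|/(2N)^{d-1}\ge b.$$

A path $\gamma\in\mathcal P$ meets $z-gS$ exactly when $z\in\gamma+gS$. In that case it also meets $\Sigma_R(z)$, since its diameter exceeds $2R$. So, for fixed $z$ and $g$, the expected number of paths of $\mathcal P$ meeting $z-gS$ is at most $\mathbb EF_R(S)$.

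Sum over $g\in\mathcal G$ and over the $2n(2N+n)^{d-1}$ points $z\in D+\Lambda_R$. Lemma 8 gives
$$\frac nd|S|^{1-1/d}\,\mathbb E|\mathcal P|\le2n(2N+n)^{d-1}|\mathcal G|\,\mathbb EF_R(S).$$
Let $N\to\infty$. ∎

Since $F_R(\{0\})\le2d\,\mathbf 1\{0\leftrightarrow\Sigma_R\}$, we obtain in particular
$$\theta_p\ge cb.\tag{13}$$

## 5. Local uniqueness at a scale polynomial in $1/b$

Write $\mathcal C(S)$ for the union of the open clusters meeting $S$. A *cluster of a box* is a cluster of the configuration restricted to that box.

Put $\alpha=12(d^2+d+1)$. Given an integer $\ell\ge2$, put $L=6^{\alpha d+1}\ell^\alpha$. Call $z$ *regular* if both of the following hold:

* **(R1)** $\Lambda_\ell(z)\leftrightarrow\Sigma_{4L}(z)$.
* **(R2)** At most one cluster of $\Lambda_L(z)$ meets both $\Lambda_{\ell+1}(z)$ and $\Sigma_L(z)$.

**Proposition 9.** Let $d\ge2$, $p>p_c$ and $\ell\ge\max(2,b^{-4})$. Then
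$$\mathbb P_p(0\text{ is not regular})\le\frac C{\ell L^d},\qquad \chi_p:=\mathbb E_p\big[|\mathcal C(0)|;\,|\mathcal C(0)|<\infty\big]\le Cb^{-4d}.$$

### 5.1 Contacts between clusters

The following is a version of the fluctuation argument of Aizenman, Kesten and Newman [AKN].

**Lemma 10.** Consider percolation with parameter $p$ on a finite graph. Fix vertex sets $S,T$ and an edge set $\mathcal E$. Let $M$ be the number of edges of $\mathcal E$ with an endpoint in $\mathcal C(S)$. Let $Y$ be the number of edges of $\mathcal E$ joining $\mathcal C(S)$ to $\mathcal C(T)$. For $k\ge1$ and $y>0$,
$$\mathbb P(S\not\leftrightarrow T,\ M\le k,\ Y\ge y)\le2e^{-p^2y^2/(2k)}.$$

*Proof.* Let $\omega_e$ be the indicator that $e$ is open. We explore the same configuration in two ways.

In the first, explore from $S$, revealing one at a time all edges touching $\mathcal C(S)$. Let $Z_1$ be the sum of $\omega_e-p$ over the revealed edges of $\mathcal E$.

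In the second, begin by exploring all edges touching $\mathcal C(T)$. If $S\not\leftrightarrow T$, continue by exploring from $S$, revealing the remaining edges touching $\mathcal C(S)$. Let $Z_2$ be the sum of $\omega_e-p$ over the edges of $\mathcal E$ revealed in this last phase.

On the event in question, the $Y$ contact edges are closed, so $Z_2-Z_1=pY$. Hence $Z_1\le-py/2$ or $Z_2\ge py/2$. Each $Z_i$ is then a partial sum, with at most $k$ terms, of a sequence of independent centred Bernoulli variables. Hoeffding's maximal inequality bounds each alternative by $e^{-p^2y^2/(2k)}$. ∎

We now bound large finite clusters by counting their contacts with the outside. This strategy appears in [H, DERST]. Proposition 7 makes it quantitative in $b$, with no sprinkling.

**Lemma 11.** Let $d\ge3$. For every finite $S$ and every integer $V\ge b^{-4d}$,
$$\mathbb P_p(|\mathcal C(S)|=V)\le Ce^{-cV^{1/(2d)}}.$$

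*Proof.* Choose $R$ with $S+\Lambda_{V+1}\subset\Lambda_{R-1}$. Work in $\Lambda_R$, with $T=\Sigma_R$ and $\mathcal E$ the set of all its edges.

Let $A$ be a possible value of $\mathcal C(S)$ with $|A|=V$. Let $\Psi(A)$ count the edges of $\partial A$ whose outer endpoint is joined to $T$ by an open path avoiding $A$. Considering last exits from $A$ shows that
$$F_R(A)\le\Psi(A)\le2dV.$$
Put $y=\frac12c_0bV^{1-1/d}$. Proposition 7 gives $\mathbb E\Psi(A)\ge2y$, so $\mathbb P(\Psi(A)\ge y)\ge y/(2dV)$.

The event $\{\mathcal C(S)=A\}$ depends only on edges touching $A$, so it is independent of $\Psi(A)$. On this event $Y=\Psi(A)$. Summing over $A$ and applying Lemma 10,
$$\frac y{2dV}\,\mathbb P(|\mathcal C(S)|=V)\le2e^{-p^2y^2/(4dV)}.$$
Finally, $y^2/V\ge cb^2V^{1-2/d}\ge cV^{1/(2d)}$, because $d\ge3$ and $b^2\ge V^{-1/(2d)}$. The prefactor $2dV/y\le CV$ is absorbed by changing the constants. ∎

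Summing over $V$ gives, for $d\ge3$,
$$\chi_p\le Cb^{-4d},\qquad\mathbb P_p(\Lambda_\ell\not\leftrightarrow\infty)\le Ce^{-c\sqrt\ell}\quad\text{for }\ell\ge b^{-4}.\tag{14}$$

### 5.2 A contracting two-arm inequality

Let $u(r,n)$ be the probability that two distinct clusters of $\Lambda_n$ meet both $\Lambda_r$ and $\Sigma_n$. Let $\pi(n)$ be the probability that $0$ and $e_1$ lie in distinct clusters of $\Lambda_n$ that both meet $\Sigma_n$.

The next comparison follows Cerf [C]; see also [DKT].

**Lemma 12.** For $n\ge2r\ge2$, we have $u(r,6n)\le Cr^{2d^2+d}\pi(5n)$.

*Proof.* The BK inequality gives $\theta_p\le\theta_p\sum_{z\in\Sigma_k}\mathbb P(0\leftrightarrow z\text{ in }\Lambda_k)$. By symmetry, some $z$ with $z_1=k$ is therefore connected to $0$ in $\Lambda_k$ with probability at least $ck^{1-d}$. By reflection and FKG, $0$ is connected to $2ke_1$ in $\Lambda_k\cup\Lambda_k(2ke_1)$ with probability at least $ck^{2-2d}$.

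Any $x,y\in\Lambda_r$ can be linked, through points of $\Lambda_r$, by at most $d$ such coordinate moves with $k\le r$ and at most $d$ single edges. Thus
$$\mathbb P(x\leftrightarrow y\text{ in }\Lambda_{2r})\ge cr^{-2d(d-1)}.\tag{15}$$

Work in $\Lambda_{6n}$. Condition on $\mathcal C(x)=A$, where $A$ meets $\Sigma_{6n}$ and $y\notin A$. The edges not touching $A$ keep their product law. Consider two increasing events of these edges:

* $y$ is joined, avoiding $A$, to $\Sigma_{6n}$;
* $y$ is joined, avoiding $A$, to a vertex of $\Lambda_{2r}$ adjacent to $A\cap\Lambda_{2r}$.

For fixed $A$, the second event contains $\{x\leftrightarrow y\text{ in }\Lambda_{2r}\}$, so (15) bounds its probability from below. If both events occur, some edge of $\Lambda_{2r}$ joins two distinct clusters reaching $\Sigma_{6n}$. For a given edge, that has unconditional probability at most $\pi(5n)$.

Applying FKG and summing over $A$, we obtain
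$$cr^{-2d(d-1)}\,\mathbb P(x,y\text{ lie in distinct clusters reaching }\Sigma_{6n})\le Cr^d\pi(5n).$$
Now sum over $x,y\in\Lambda_r$. ∎

The key estimate goes in the opposite direction and gains a power of $n$.

**Lemma 13.** Let $d\ge3$, $\ell\ge b^{-4}$ and $n\ge2\ell+2$. Then
$$\pi(5n)\le C\ell^{d+1}n^{-1/6}u(\ell+1,n)+Cn^{3d}e^{-c\sqrt\ell}.$$

*Proof.* All clusters in this proof are clusters of $\Lambda_{4n}$. Let $\mathfrak C$ be the family of those meeting both $\Lambda_n$ and $\Sigma_{4n}$. Let $X$ count the edges of $\Lambda_n$ joining distinct members of $\mathfrak C$. By translation invariance,
$$\mathbb EX\ge n^d\pi(5n).\tag{16}$$

**There are few contacts.** Enumerate $\Sigma_{4n}$ as $x_1,x_2,\dots$, and let $\mathcal E$ be the edge set of $\Lambda_n$. Apply Lemma 10 with
$$S=\{x_j\},\qquad T=\{x_i\}\cup\{x_1,\dots,x_{j-1}\},\qquad y=\ell\sqrt k,$$
for all $i,j$ and $1\le k\le|\mathcal E|$. With probability at least $1-Cn^{3d}e^{-c\ell^2}$, none of the corresponding events occurs. In that case, for every choice of $A_*\in\mathfrak C$,
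$$X\le\ell\sum_{A\in\mathfrak C\setminus\{A_*\}}\sqrt{2d\,|A\cap\Lambda_n|}.\tag{17}$$
To see this, order the clusters by their first vertex in the enumeration. Each edge counted by $X$ joins some $A\ne A_*$ to $A_*$ or to an earlier cluster. To bound the number of these edges for a given $A$, take $x_j$ to be the first vertex of $A$ and take $x_i\in A_*$.

**Every cluster but one creates many two-arm boxes.** By (14), with probability at least $1-Cn^de^{-c\sqrt\ell}$, every $\Lambda_\ell(z)$ with $z\in\Lambda_{2n}$ is connected to $\Sigma_{4n}$. Assume this as well.

Let $\mathcal B$ be the set of $z\in\Lambda_{2n}$ for which $\Lambda_{\ell+1}(z)$ meets two distinct clusters reaching $\Sigma_{4n}$. For $A\in\mathfrak C$, put $\widetilde A=(A+\Lambda_\ell)\cap\Lambda_{2n}$. If $\mathfrak C$ is empty then $X=0$. Otherwise choose $A_*$ maximising $|\widetilde A|$. We claim that
$$|\widetilde A\cap\mathcal B|\ge c|\widetilde A|^{1-1/d}\qquad\text{for all }A\in\mathfrak C\setminus\{A_*\}.\tag{18}$$

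If $|\widetilde A|>\frac34|\Lambda_{2n}|$, then $\widetilde A\cap\widetilde A_*$ contains at least half of $\Lambda_{2n}$. This intersection lies in $\mathcal B$, which proves (18) in this case.

Otherwise, the isoperimetric inequality in a box gives at least $c|\widetilde A|^{1-1/d}$ vertices $z\in\widetilde A$ with a neighbour $z'\in\Lambda_{2n}\setminus\widetilde A$. The box $\Lambda_\ell(z')$ meets a cluster reaching $\Sigma_{4n}$, and this cluster is not $A$. Hence $z\in\mathcal B$. This proves (18).

**Conclusion.** We have $|\widetilde A|\ge\max(n,|A\cap\Lambda_n|)$ and $1-1/d\ge2/3$. So (18) gives
$$\sqrt{|A\cap\Lambda_n|}\le Cn^{-1/6}|\widetilde A\cap\mathcal B|\qquad(A\ne A_*).$$
Each vertex lies in at most $|\Lambda_\ell|$ of the sets $\widetilde A$. Thus (17) yields $X\le C\ell^{d+1}n^{-1/6}|\mathcal B|$.

On the two exceptional events, use $X\le Cn^d$. Since $\mathbb E|\mathcal B|\le Cn^du(\ell+1,n)$, taking expectations and using (16) proves the lemma. ∎

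### 5.3 Proof of Proposition 9

**The case $d\ge3$.** If $n\ge\ell^\alpha$, then $n^{1/6}\ge\ell^{2d^2+2d+2}$. Lemmas 12 and 13 therefore give
$$u(\ell+1,6n)\le\frac C\ell\,u(\ell+1,n)+C\ell^{2d^2+d}n^{3d}e^{-c\sqrt\ell}.$$
Iterate this $\alpha d+1$ times, starting from $n=\ell^\alpha$. The number of steps depends only on $d$, and every error term is at most $C\ell^Ce^{-c\sqrt\ell}$. Hence
$$u(\ell+1,L)\le C\ell^{-\alpha d-1}\le\frac C{\ell L^d}.$$
This handles (R2). The bounds for (R1) and $\chi_p$ follow from (14).

**The case $d=2$.** By BK, $\mathbb P(F_R(\Lambda_n)\ge k)\le\mathbb P(\Lambda_n\leftrightarrow\Sigma_R)^k$. Sum over $k$, apply Proposition 7, and let $R\to\infty$. This gives
$$\mathbb P(\Lambda_n\not\leftrightarrow\infty)\le C/(bn).\tag{19}$$

We use the Russo–Seymour–Welsh theorem [Gr, Theorem 11.70]. It provides an increasing homeomorphism $f$ of $[0,1]$, independent of $p$ and $n$, with the following property. If $\Lambda_n$ is crossed from left to right with probability $\tau$, then an open circuit surrounds $\Lambda_n$ inside $\Lambda_{3n}$ with probability at least $f(\tau)$.

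Apply this first to the dual percolation. By (19), a dual square of side $2n$ is crossed with probability at most $f^{-1}(C/(bn))$ when $bn$ is large. By duality, the primal crossing probability is then close to $1$. Applying the theorem again, the probability of the open circuit is as close to $1$ as we wish when $n=\lceil C'/b\rceil$ and $C'$ is a large absolute constant.

A closed dual path of diameter $r\ge10n$ visits a connected family of at least $cr/n$ tiles of side $n$. None of these tiles is surrounded by the corresponding translated circuit. The circuit events have bounded range of dependence in the tile indices, so a Peierls bound gives, for all $r$,
$$\mathbb P(\text{a given dual vertex lies on a closed dual path of diameter}\ge r)\le Ce^{-cbr}.$$

For $r\ge b^{-4}$, it follows that a closed dual circuit of diameter at least $r$ surrounds the origin with probability at most
$$\sum_{s\ge r}Cs^2e^{-cbs}\le Ce^{-c\sqrt r}.$$
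This proves both bounds in (14) for $d=2$. If (R2) fails, a closed dual path of diameter at least $L/2$ starts within distance $\ell+2$ of the origin. This has probability at most $C\ell^2e^{-cbL}\le Ce^{-c\sqrt\ell}$. The proposition follows. ∎

## 6. The size of minimising cuts

The next result is a quantitative form of Zhang's bound on the size of minimal cuts [Z2]. Put $\sigma=4\alpha d$.

**Proposition 14.** For every $p>p_c$ and every unit vector $v$, we have $\nu_p(v)\le Cb^{-\sigma}$.

*Proof.* Take $\ell=\lceil\max(\ell_0,b^{-4})\rceil$, where $\ell_0=\ell_0(d)$ is large. Then $L^d\le Cb^{-\sigma}$.

**Smoothing a cut.** Let $\Gamma(A_0)$ be minimising. Close all edges of $\partial A_0$, and call the resulting configuration $\omega'$. The set $A_0$ is a union of $\omega'$-clusters. Call an $\omega'$-cluster *small* if it lies in $Q_n$ and has diameter at most $2L$. Otherwise call it *large*.

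Let $A_1$ be the union of the large clusters contained in $A_0$. Let $A$ be the union of $A_1$ and all small clusters within distance $\ell$ of $A_1$. Then $A$ agrees with $A_0$ outside $Q_n$, so it is admissible. Every edge of $\Gamma(A)$ is closed in $\omega'$, so its originally open edges belong to $\Gamma(A_0)$. Hence $\Gamma(A)$ is minimising.

We claim that a vertex $x$ is not an endpoint of an edge of $\Gamma(A)$ if the following three conditions hold:

1. $\Lambda_{7L}(x)\subset Q_n$.
2. $\Lambda_{7L}(x)$ contains no originally open edge of $\Gamma(A_0)$.
3. Every vertex of $\Lambda_{3L}(x)$ is regular in the original configuration.

Under these conditions the two configurations agree in $\Lambda_{7L}(x)$. Let $z\in\Lambda_{3L}(x)$. By (R1), a large cluster meets $\Lambda_\ell(z)$. No large cluster is contained in $\Lambda_L(z)$, so by (R2) only one large cluster meets $\Lambda_{\ell+1}(z)$. Comparing neighbouring values of $z$, we see that this is the same cluster $D$ for all $z\in\Lambda_{3L}(x)$.

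Let $y$ be $x$ or a neighbour of $x$. If its cluster is large, it is $D$. If its cluster is small, it lies in $\Lambda_{3L}(x)$, and $D$ is the unique large cluster within distance $\ell$ of it. In both cases, $y\in A$ if and only if $D\subset A_0$. This proves the claim.

**Counting tiles.** Use cubic tiles of side $L$. Call a tile *bad* if some vertex within distance $3L$ of it is not regular. By Proposition 9, a tile is bad with probability at most $C/\ell$. This event depends only on edges within distance $7L$ of the tile. Hence the events for tiles whose indices are congruent modulo $16$ are independent.

For a fixed family of $M$ tiles, the probability that at least half are bad is therefore at most
$$2^M(C/\ell)^{M/(2\cdot16^d)}.$$
This is at most $(2\kappa)^{-M}$ if $\ell_0$ is large enough.

By Lemma 3, $\Gamma(A)$ contains a rooted cut, which is again minimising. By the claim, each tile of its trace is bad, or lies within distance $8L$ of the boundary of $Q_n$ or of an open edge of $\Gamma(A_0)$. There are at most $Cn^{d-1}$ tiles of the latter two kinds, since $T_n\le|\Gamma(H)|\le Cn^{d-1}$.

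By Lemma 4, with probability $1-o(n^{-d})$, the trace either has fewer than $n^{d-3/2}$ tiles or has fewer than half of its tiles bad. In both cases it has at most $Cn^{d-1}$ tiles, so $N_n\le CL^dn^{d-1}$. Since $N_n\le Cn^d$ always, the result follows. ∎

## 7. Proofs of Theorems 1 and 2

Put $p_1=1-\varepsilon_0$, which depends only on $d$. Let $p_c<p<q\le p_1$. By (3), (5) and Proposition 14,
$$\beta_p\le\beta_q\le\big(1+C(q-p)b_p^{-\sigma-1}\big)\beta_p.\tag{20}$$
The same inequalities then hold with $|K_p|^{1/d}$ and $|K_q|^{1/d}$ in place of $\beta_p$ and $\beta_q$.

A finite $p$-cluster can become infinite at $q$ only if one of its boundary edges opens. So $\theta_q-\theta_p\le2d\chi_p(q-p)/(1-p)$. By Proposition 9 and (13),
$$\theta_p\le\theta_q\le\big(1+C(q-p)b_p^{-\sigma-1}\big)\theta_p.$$

It follows from (1) that $\Phi$ is locally Lipschitz on $(p_c,p_1]$, and that almost everywhere
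$$|(\log\Phi)'(p)|\le Cb_p^{-\sigma-1}.$$
On the other hand, (1), (3) and (13) give
$$\Phi(p)\le Cb_p^{1/d}.\tag{21}$$
Therefore, almost everywhere on $(p_c,p_1]$,
$$|(\Phi^m)'(p)|\le Cb_p^{m/d-\sigma-1}\le C.$$
Here we used that $m/d=100d^3\ge48d(d^2+d+1)+1=\sigma+1$ for $d\ge2$.

By (21) and the continuity of $b_p$, we have $\Phi(p)\to0$ as $p\downarrow p_c$. Thus $\Phi^m$ is Lipschitz on $[0,p_1]$. The same argument, using (3) and (20), shows that $\beta_p(v)^m$ is Lipschitz on $[0,p_1]$, uniformly over unit vectors $v$.

**Theorem 1.** On $[p_1,1]$, apply Proposition 6, noting that $\Phi$ is bounded and $\lambda(1-p)\le\lambda(q-p)$. Together with the Lipschitz bound on $[0,p_1]$, this gives the estimates on $\Phi^m$ in parts 1 and 2. Proposition 6 also gives the asymptotics in part 2.

On $[p_0,1]$ we have $\Phi\ge d|K_{p_0}|^{1/d}>0$, so taking the $m$-th root preserves Lipschitz continuity there. Part 3 follows from the preceding bounds and the inequality $|x-y|^m\le|x^m-y^m|$ for $x,y\ge0$. ∎

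**Theorem 2.** Let $v$ be a unit vector. For $p_1\le p<q\le1$, (6) gives
$$\beta_q(v)-\beta_p(v)\le C(q-p)(1-p)^{-1/d}\le C(q-p)^{1-1/d}.$$
Combine this with (4) and the Lipschitz bound for $\beta_p(v)^m$ on $[0,p_1]$ to obtain part 1. Combine it with (4) and (20) to obtain part 2.

Estimate (2) was proved in Proposition 5. Taking $v$ proportional to $(1,\dots,1)$ gives $d_{\mathcal H}(K_{1-\varepsilon},K_1)\ge c\varepsilon^{1-1/d}$, so the exponent is optimal. ∎

## References

* [AKN] M. Aizenman, H. Kesten, C. M. Newman, *Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation*, Comm. Math. Phys. 111 (1987).
* [BD] J. van den Berg, H. Don, *A lower bound for point-to-point connection probabilities in critical percolation*, Electron. Commun. Probab. 25 (2020).
* [BGT] A.-L. Basdevant, J.-B. Gouéré, M. Théret, *First-order behavior of the time constant in Bernoulli first-passage percolation*, arXiv:2106.12266.
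* [C] R. Cerf, *A lower bound on the two-arms exponent for critical percolation on the lattice*, Ann. Probab. 43 (2015).
* [CD1] R. Cerf, B. Dembin, *Vanishing of the anchored isoperimetric profile in bond percolation at $p_c$*, arXiv:1903.08065.
* [CD2] R. Cerf, B. Dembin, *The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$*, arXiv:2101.11858.
* [CNN] V. H. Can, S. Nakajima, V. Q. Nguyen, *Lipschitz-continuity of time constant in generalized first-passage percolation*, arXiv:2312.03550.
* [D1] B. Dembin, *Existence of the anchored isoperimetric profile in supercritical bond percolation in dimension two and higher*, arXiv:1810.11239.
* [D2] B. Dembin, *Anchored isoperimetric profile of the infinite cluster in supercritical bond percolation is Lipschitz continuous*, arXiv:1901.00367.
* [DERST] S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov, V. Tassion, *Supercritical sharpness of percolation*, arXiv:2603.03257.
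* [DKT] H. Duminil-Copin, G. Kozma, V. Tassion, *Upper bounds on the percolation correlation length*, arXiv:1902.03207.
* [GMPT] O. Garet, R. Marchand, E. B. Procaccia, M. Théret, *Continuity of the time and isoperimetric constants in supercritical percolation*, arXiv:1512.00742.
* [GMR] K. Gyarmati, M. Matolcsi, I. Z. Ruzsa, *Plünnecke's inequality for different summands*, arXiv:0810.1488.
* [Go] J.-B. Gouéré, *On the proof of the Kozma–Nitzan conjecture*, arXiv:2610.30063.
* [Gr] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
* [H] T. Hutchcroft, *Transience and anchored isoperimetric dimension of supercritical percolation clusters*, Electron. J. Probab. 28 (2023).
* [RT1] R. Rossignol, M. Théret, *Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation*, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010).
* [RT2] R. Rossignol, M. Théret, *Existence and continuity of the flow constant in first passage percolation*, arXiv:1707.08766.
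* [Z1] Y. Zhang, *Critical behavior for maximal flows on the cubic lattice*, J. Stat. Phys. 98 (2000).
* [Z2] Y. Zhang, *Limit theorems for maximum flows on a lattice*, arXiv:0710.4589.
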